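\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algpseudocode,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}

\title{A Two-Pass 2-Approximation Algorithm for Maximum~Agreement Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olver, Schalekamp, van der Ster, Stougie and van Zuylen proved that a maximum agreement forest of two rooted binary trees can be approximated within a factor of 2 by a combinatorial algorithm in quadratic time. We give a short proof of this theorem with a different algorithm. It greedily cuts the first tree into as few pieces as possible that each agree with the second tree, and then separates these pieces in the second tree by Fitch's parsimony algorithm. The analysis needs no linear programming. Averaging it over a fractional solution also recovers the bound of 2 on the integrality gap of the relaxation of Olver et al. A direct implementation takes quadratic time, and a more careful one takes linear time.
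\end{abstract}

\medskip\noindent\textbf{Keywords:} agreement forest, rSPR distance, approximation algorithm, parsimony.

\medskip\noindent\textbf{MSC:} 68W25, 90C27, 92D15.

\section{Introduction}

Different genes of the same species can have different evolutionary trees, for instance because of hybridization or horizontal gene transfer. One way to measure the conflict between two such trees is to ask how many edges must be cut in each before they fall into the same pieces. This is the Maximum Agreement Forest problem (MAF), which goes back to Hein, Jiang, Wang and Zhang~\cite{Hein}. For two rooted binary trees, Bordewich and Semple~\cite{BS} showed that, with a suitable treatment of the root, the optimum equals the rooted subtree prune-and-regraft (rSPR) distance and is NP-hard to compute.

The best approximation ratio known for MAF went from 5~\cite{Bonet} to 3~\cite{BMS,RSW}, which can be achieved in linear time~\cite{WZ}, and then to $5/2$~\cite{Shi} and $7/3$~\cite{CMW}. Ratio 2 was reached by Schalekamp, van Zuylen and van der Ster~\cite{SZS}, and by a different method, in cubic time, by Chen, Harada and Wang~\cite{CHW}. Olver, Schalekamp, van der Ster, Stougie and van Zuylen~\cite{Olver} developed the first of these algorithms into the Red-Blue Algorithm. It runs in quadratic time, and its cost is at most twice the value of a linear programming relaxation. A recent account of the literature is given in~\cite{Shi26}.

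We reprove this result, including the comparison with the relaxation, and lower the running time to linear. An agreement forest partitions the leaves into sets on which the two trees agree, and which span disjoint subtrees in both trees. Our starting point is that the problem becomes easy if disjointness is required only in the first tree: a greedy pass solves it exactly, with some number $k\le\OPT$ of cuts. We give each resulting piece its own color. A second pass makes the fewest possible cuts in the second tree that separate all the colors, and the outcome is an agreement forest. One way to separate the colors is to take an optimal agreement forest and make the $k$ greedy cuts in it. So the second pass makes at most $\OPT+k\le 2\,\OPT$ cuts.

The Red-Blue Algorithm alternates between the two trees. It has to pay for each iteration with an increase in a dual solution, which takes several splitting rules, a case analysis, and a final phase that undoes some of the cuts. Here each tree is treated once, and each pass solves its own problem optimally, so none of this is needed.

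Several ingredients are known. Coloring leaves by subtrees of the first tree and separating the colors in the second is central to~\cite{SZS,Olver}, and the pointer that our greedy pass maintains is used in~\cite{Olver} to detect conflicts. The second pass is the algorithm of Fitch~\cite{Fitch} and Hartigan~\cite{Hartigan}; we include a proof of its optimality. The bound $\OPT+k$ is a form of the fact that a subtree move changes a parsimony score by at most one~\cite{Bryant,FK}. Dropping disjointness in \emph{both} trees was studied, for unrooted trees, in~\cite{RAF}, and gives an NP-hard problem. To our knowledge, the exact solution of the one-sided problem and its combination with parsimony are new.

\paragraph*{Outline.} Section~\ref{sec:prelim} contains definitions and three standard observations. Section~\ref{sec:alg} presents the two passes and shows that the output is feasible. Section~\ref{sec:analysis} proves the factor 2, first against the optimum and then against the relaxation. The appendix is needed only to improve the running time from quadratic to linear.

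\section{Preliminaries}\label{sec:prelim}

Let $T_1$ and $T_2$ be rooted binary trees with the same set $\LL$ of $n$ leaves. We write $u\preceq v$ if $u$ lies in the subtree rooted at $v$. Two nodes are \emph{comparable} if $u\preceq v$ or $v\preceq u$. Nodes with a common descendant are always comparable.

For nonempty $A\subseteq\LL$, let $T_i[A]$ be the smallest connected subgraph of $T_i$ that contains $A$. Its root is the least common ancestor $\lca_i(A)$. Suppressing its nodes with one child gives a rooted binary tree $T_i|A$.

\begin{definition}
A nonempty set $A\subseteq\LL$ is \emph{compatible} if $T_1|A$ and $T_2|A$ are the same leaf-labeled rooted tree. Sets $A$ and $B$ \emph{overlap} in $T_i$ if $T_i[A]$ and $T_i[B]$ share a node. A partition of $\LL$ overlaps in $T_i$ if two of its sets do.
\end{definition}

If $A$ and $B$ overlap in $T_i$, then $\lca_i(A)$ and $\lca_i(B)$ both lie on the path from a shared node to the root, so the deeper of the two is itself a shared node.

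The sets of a partition $\PP$ are called its \emph{components}, and $\cost(\PP)=|\PP|-1$.

\begin{definition}
A \emph{$T_i$-forest} is a partition of $\LL$ into compatible sets that does not overlap in $T_i$. An \emph{agreement forest} is a partition that is both a $T_1$-forest and a $T_2$-forest. MAF asks for an agreement forest of minimum cost, and this cost is denoted by $\OPT$.
\end{definition}

\paragraph*{Remark.} To obtain the rSPR distance, one first adds a new leaf as a sibling of the root in both trees~\cite{BS}. As in~\cite{Olver}, we regard this leaf as an ordinary part of the input.

\medskip

A set $Y$ of edges of $T_i$ \emph{induces} the partition of $\LL$ in which two leaves are together if they are connected in $T_i-Y$. For a node $u$ of $T_i$, let $\LL_Y(u)$ be the set of leaves $x\preceq u$ that are connected to $u$ in $T_i-Y$. Each set $\LL_Y(u)$ lies within a component of the induced partition, and each component is such a set.

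\begin{observation}\label{obs:cuts}
The partition induced by a set $Y$ of edges of $T_i$ does not overlap in $T_i$ and has cost at most $|Y|$. Conversely, a partition $\PP$ that does not overlap in $T_i$ is induced by $\cost(\PP)$ edges of $T_i$.
\end{observation}
\begin{proof}
The graph $T_i-Y$ consists of $|Y|+1$ disjoint trees. For the converse, delete the edge above $\lca_i(A)$ for every $A\in\PP$, except for one component for which this node has the smallest depth.
\end{proof}

\begin{observation}\label{obs:subsets}
Nonempty subsets of a compatible set $L$ are compatible. Two of them overlap in $T_1$ if and only if they overlap in $T_2$.
\end{observation}
\begin{proof}
For $A\subseteq L$, the tree $T_i|A$ is determined by $T_i|L$. If $A,B\subseteq L$ overlap in $T_i$, then they share $\lca_i(A)$ or $\lca_i(B)$, and these nodes are not suppressed in $T_i|L$. So overlap is also determined by $T_i|L$.
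\end{proof}

\begin{observation}\label{obs:join}
Let $A$ and $B$ be compatible sets that lie below different children of a node of $T_1$. Then $A\cup B$ is compatible if and only if $\lca_2(A)$ and $\lca_2(B)$ are incomparable.
\end{observation}
\begin{proof}
The tree $T_1|(A\cup B)$ consists of $T_1|A=T_2|A$ and $T_1|B=T_2|B$ under a common root. The root of $T_2|(A\cup B)$ separates $A$ from $B$ in this way exactly when $\lca_2(A)$ and $\lca_2(B)$ are incomparable.
\end{proof}

\section{The Two-Pass Algorithm}\label{sec:alg}

\begin{center}\fbox{\begin{minipage}{.84\textwidth}
\textsc{Two-Pass Algorithm}

\vspace{-.5\baselineskip}\hrulefill
\begin{algorithmic}
\State $X_1\gets$ \textsc{Greedy-Cut}$(T_1,T_2)$.
\State Let $\PP$ be the partition induced by $X_1$. Give each component of $\PP$ its own color.
\State $X_2\gets$ \textsc{Separate-Colors}$(T_2,\PP)$.
\State Return the partition $\QQ$ induced by $X_2$.
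\end{algorithmic}
\end{minipage}}\end{center}

Each procedure marks some nodes of its tree and cuts one edge for each marked node. The following count will show, for both procedures, that fewer cuts do not suffice.

\begin{lemma}\label{lem:count}
Let $Y$ be a set of edges of a rooted binary tree in which some internal nodes are marked. Let every node be called either good or bad, with all leaves good. Call an edge a \emph{link} if it is not in $Y$ and its lower end is good. Suppose that
\begin{itemize}
\item[(i)] every unmarked node with links to two children is good, and
\item[(ii)] every marked node has a link to at most one child, and is good if it has such a link.
\end{itemize}
Then $|Y|$ is at least the number of marked nodes.
\end{lemma}
\begin{proof}
Let there be $m$ marked nodes and $\beta$ bad nodes. By (i) and (ii), a node that is marked or bad has a child edge that is not a link, and a node that is both has two. So at least $m+\beta$ edges are not links. Each of these edges is in $Y$ or has a bad lower end, so $m+\beta\le|Y|+\beta$.
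\end{proof}

\subsection{\textsc{Greedy-Cut}}

The first pass grows compatible pieces upwards in $T_1$. For the piece that reaches a node $u$, it remembers only the least common ancestor $p(u)$ in $T_2$. When two pieces meet and cannot be joined, it cuts off the one that reaches higher in $T_2$.

\begin{center}\fbox{\begin{minipage}{.84\textwidth}
\begin{algorithmic}
\Procedure{Greedy-Cut}{$T_1,T_2$}
\State $X_1\gets\emptyset$, and $p(x)\gets x$ for every leaf $x$.
\For{each internal node $u$ of $T_1$, bottom-up, with children $a$ and $b$}
  \If{$p(a)$ and $p(b)$ are incomparable in $T_2$}
    \State $p(u)\gets\lca_2(p(a),p(b))$.
  \Else
    \State Name the children so that $p(a)\preceq p(b)$.
    \State $p(u)\gets p(a)$. Mark $u$ and add the edge $ub$ to $X_1$.
  \EndIf
\EndFor
\State Return $X_1$.
\EndProcedure
\end{algorithmic}
\end{minipage}}\end{center}

\begin{lemma}\label{lem:greedy}
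The partition $\PP$ is a $T_1$-forest, and every $T_1$-forest has cost at least $|X_1|$.
\end{lemma}
\begin{proof}
By induction, $\LL_{X_1}(u)$ is a compatible set whose least common ancestor in $T_2$ is $p(u)$. Indeed, at an unmarked node it is the union of the sets of the two children, and Observation~\ref{obs:join} applies. At a marked node it equals $\LL_{X_1}(a)$. Hence $\PP$ is a $T_1$-forest.

By Observation~\ref{obs:cuts}, it remains to show that $|Y|\ge|X_1|$ for every edge set $Y$ of $T_1$ that induces a $T_1$-forest. Write $q(u)=\lca_2(\LL_Y(u))$ when $\LL_Y(u)\neq\emptyset$. Call $u$ good if
\[
\LL_Y(u)\ne\emptyset\quad\text{and}\quad p(u)\preceq q(u).
\]
Leaves are good. If $u$ has a link to a child $c$, then $\emptyset\ne\LL_Y(c)\subseteq\LL_Y(u)$, and so $p(c)\preceq q(c)\preceq q(u)$. We check the conditions of Lemma~\ref{lem:count} at a node $u$ with children $a$ and $b$.
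\begin{itemize}
\item[(i)] If $u$ is unmarked and has links to both children, then $q(u)$ is a common ancestor of $p(a)$ and $p(b)$. Thus $p(u)\preceq q(u)$.
\item[(ii)] If $u$ is marked, then $p(u)\preceq p(a)$ and $p(u)\preceq p(b)$, so a link to either child makes $u$ good. With links to both, $q(a)$ and $q(b)$ would have the common descendant $p(u)$, and would be comparable. This contradicts Observation~\ref{obs:join}, because $\LL_Y(a)\cup\LL_Y(b)=\LL_Y(u)$ lies within a compatible component.
\end{itemize}
So $|Y|$ is at least the number of marked nodes, which is $|X_1|$.
\end{proof}

\subsection{\textsc{Separate-Colors}}

The second pass is Fitch's algorithm~\cite{Fitch,Hartigan}. Each leaf has the color of its component in $\PP$.

\begin{center}\fbox{\begin{minipage}{.84\textwidth}
\begin{algorithmic}
\Procedure{Separate-Colors}{$T_2,\PP$}
\State $S(x)\gets\{\text{the color of }x\}$ for every leaf $x$.
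\For{each internal node $u$ of $T_2$, bottom-up, with children $a$ and $b$}
  \If{$S(a)\cap S(b)\neq\emptyset$}
    \State $S(u)\gets S(a)\cap S(b)$.
  \Else
    \State $S(u)\gets S(a)\cup S(b)$. Mark $u$.
  \EndIf
\EndFor
\State Top-down, give each node $u$ a color in $S(u)$, using its parent's color if possible.
\State Return the set $X_2$ of edges whose ends have different colors.
\EndProcedure
\end{algorithmic}
\end{minipage}}\end{center}

\begin{lemma}\label{lem:fitch}
The partition $\QQ$ is a refinement of $\PP$ that does not overlap in $T_2$, and it has minimum cost among all such refinements.
\end{lemma}
\begin{proof}
Every leaf keeps its color and every tree of $T_2-X_2$ has a single color, so $\QQ$ is such a refinement. An unmarked internal node passes its color to both children, and a marked node passes it to exactly one. Hence $\cost(\QQ)\le|X_2|=m$, where $m$ is the number of marked nodes.

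Now let $Y$ be any edge set of $T_2$ that induces a refinement of $\PP$. Then no set $\LL_Y(u)$ contains two colors. Call $u$ good if $\LL_Y(u)$ is nonempty and its color is in $S(u)$. Leaves are good. If $u$ has a link to a child $c$, then $\LL_Y(u)$ is nonempty and its color is in $S(c)$. So links to both children put this color in $S(a)\cap S(b)$, in which case $u$ is unmarked and good. If $u$ is marked, one link makes it good, since $S(c)\subseteq S(u)$. Lemma~\ref{lem:count} gives $|Y|\ge m$, and Observation~\ref{obs:cuts} completes the proof.
\end{proof}

\subsection{Correctness of the algorithm}

\begin{theorem}\label{thm:feasible}
The Two-Pass Algorithm computes an agreement forest in $O(n^2)$ time.
\end{theorem}
\begin{proof}
The partition $\QQ$ does not overlap in $T_2$, and its components are compatible because it refines $\PP$. Consider two of its components. If they lie in different components of $\PP$, they do not overlap in $T_1$, since $\PP$ does not. If they lie in the same component of $\PP$, they do not overlap in $T_1$ by Observation~\ref{obs:subsets}.

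At each node, the algorithm performs a constant number of least common ancestor computations or operations on sets of at most $n$ colors. Each takes $O(n)$ time, by walking up the tree or scanning an array.
\end{proof}

\section{Proof of the approximation guarantee}\label{sec:analysis}

\subsection{Comparison with an optimal forest}

For a compatible set $L$, let $d(L)$ be the number of edges of $X_1$ that lie in $T_1[L]$.

\begin{lemma}\label{lem:refine}
Every $T_2$-forest $\FF$ satisfies $\cost(\QQ)\le\cost(\FF)+\sum_{L\in\FF}d(L)$.
\end{lemma}
\begin{proof}
Split each $L\in\FF$ into its color classes. There are at most $d(L)+1$ of them, because deleting $X_1$ breaks $T_1[L]$ into $d(L)+1$ trees. Classes of the same set $L$ do not overlap in $T_1$, since $\PP$ does not, and so by Observation~\ref{obs:subsets} they do not overlap in $T_2$. Classes of different sets do not overlap in $T_2$, since $\FF$ does not. We have found a refinement of $\PP$ that does not overlap in $T_2$ and has cost at most $\cost(\FF)+\sum_{L\in\FF}d(L)$. Now apply Lemma~\ref{lem:fitch}.
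\end{proof}

\begin{theorem}\label{thm:main}
The agreement forest $\QQ$ returned by the Two-Pass Algorithm has cost at most $2\,\OPT$.
\end{theorem}
\begin{proof}
Let $\FF$ be an optimal agreement forest. The trees $T_1[L]$ for $L\in\FF$ are disjoint, so $\sum_{L\in\FF}d(L)\le|X_1|$. Lemmas~\ref{lem:refine} and~\ref{lem:greedy} give
\[
\cost(\QQ)\le\OPT+|X_1|\le 2\,\OPT.\qedhere
\]
\end{proof}

The instance in Figure~\ref{fig:tight} shows that the analysis is tight.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\node at (0,2.8) {$T_1$};
\node[text=red] (l1) at (0,0) {$1$};
\node[text=red] (l2) at (1,0) {$2$};
\node[text=blue] (l3) at (2,0) {$3$};
\node[text=blue] (l4) at (3,0) {$4$};
\coordinate (a) at (0.5,1);
\coordinate (b) at (1.2,2);
\coordinate (r) at (2,3);
\node[left] at (a) {$u$};
\draw (l1)--(a)--(l2) (l3)--(b)--(r)--(l4);
\draw[dashed] (a)--(b);
\end{tikzpicture}
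\qquad\qquad
\begin{tikzpicture}[scale=0.65]
\node at (-0.3,2.8) {$T_2$};
\node[text=red] (l1) at (0,0) {$1$};
\node[text=red] (l2) at (1,0) {$2$};
\node[text=blue] (l3) at (2,0) {$3$};
\node[text=blue] (l4) at (3,0) {$4$};
\coordinate (c) at (1.5,1);
\coordinate (v) at (0.9,2);
\coordinate (r) at (2,3);
\node[left] at (v) {$v$};
\draw (l1)--(v)--(c)--(l2) (v)--(r);
\draw[dashed] (c)--(l3) (r)--(l4);
\end{tikzpicture}
\caption{The dashed edges form $X_1$ and $X_2$. Leaf $3$ lies below $p(u)=v$, so the first pass cuts above $u$ and $\PP=\{\{1,2\},\{3,4\}\}$. The second pass gives $\QQ=\{\{1,2\},\{3\},\{4\}\}$, of cost 2. The agreement forest $\{\{1,3,4\},\{2\}\}$ has cost 1.}\label{fig:tight}
\end{figure}

\subsection{Comparison with the linear programming relaxation}

Let $\CC$ be the family of compatible sets. The relaxation of Olver et al.~\cite{Olver} is
\begin{equation}\tag{LP}\label{eq:lp}
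\begin{array}{lll}
\text{minimize} & \sum_{L\in\CC}x_L-1\\[2pt]
\text{subject to} & \sum_{L:\,v\in L}x_L=1 & \text{for every } v\in\LL,\\[2pt]
& \sum_{L:\,v\in T_i[L]}x_L\le1 & \text{for $i=1,2$ and every internal node $v$ of $T_i$},\\[2pt]
& x_L\ge0 & \text{for every } L\in\CC.
\end{array}
\end{equation}
Lemmas~\ref{lem:greedy} and~\ref{lem:refine} each require disjointness in only one tree. As far as one tree is concerned, a fractional solution is an average of integral ones. The proof of this fact is the usual greedy coloring of a chordal graph~\cite{Gavril}.

\begin{lemma}\label{lem:sample}
Let $x$ be feasible for \eqref{eq:lp} and let $i\in\{1,2\}$. There is a random $T_i$-forest $\FF_i$ with $\Pr[L\in\FF_i]=x_L$ for every $L\in\CC$.
\end{lemma}
\begin{proof}
We assign to each $L\in\CC$ a finite union of intervals $I_L\subseteq[0,1]$ of total length $x_L$, so that $I_L$ and $I_{L'}$ are disjoint whenever distinct sets $L$ and $L'$ overlap in $T_i$. Treat the sets in order of nondecreasing depth of $\lca_i(L)$. If an earlier set $L'$ overlaps $L$, then $\lca_i(L)\in T_i[L']$. By the constraint at this node, all such sets together occupy length at most $1-x_L$. This leaves room for $I_L$.

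Choose $\theta\in[0,1]$ uniformly and let $\FF_i=\{L:\theta\in I_L\}$. No two of these sets overlap in $T_i$. By the equality constraints, every leaf belongs to one of them with probability one.
\end{proof}

\begin{theorem}\label{thm:lp}
The cost of $\QQ$ is at most twice the optimal value of \eqref{eq:lp}. In particular, the integrality gap of \eqref{eq:lp} is at most $2$.
\end{theorem}
\begin{proof}
Let $x$ be an optimal solution, with value $z$. The forests $\FF_1$ and $\FF_2$ of Lemma~\ref{lem:sample} both have expected cost $z$. Applying Lemma~\ref{lem:greedy} to $\FF_1$ gives $|X_1|\le z$. Applying Lemma~\ref{lem:refine} to $\FF_2$ and taking expectations gives
\[
\cost(\QQ)\;\le\; z+\sum_{L\in\CC}x_L\,d(L)\;=\;z+\sum_{e\in X_1}\ \sum_{L:\,e\in T_1[L]}x_L\;\le\; z+|X_1|\;\le\;2z.
\]
Here each inner sum is at most 1 by the constraint at the upper end of $e$.
\end{proof}

\appendix
\section{Linear running time}

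We show that the Two-Pass Algorithm can be implemented in $O(n)$ time. As in~\cite{Olver}, the model is a random access machine with words of $\Omega(\log n)$ bits. In this model a tree can be preprocessed in linear time so that least common ancestor queries, and hence tests of $u\preceq v$, take constant time~\cite{HT}. Then \textsc{Greedy-Cut} takes $O(n)$ time, and the partitions induced by $X_1$ and $X_2$ are found by tree traversals. It remains to implement \textsc{Separate-Colors}, where the number of colors may be linear in $n$.

\subsubsection*{\it Computing the sets}

Fix a left and a right child for each internal node of $T_2$, and process the nodes in postorder. Call a processed node \emph{current} until its parent is processed. For a current node $u$, we represent $S(u)$ by a linked list of leaves below $u$, one for each color in $S(u)$. The leaves on these lists are \emph{live}. For each color, we also keep its live leaves in a doubly linked list, ordered from left to right.

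To process a leaf $y$, look up the rightmost live leaf $x$ of the same color. If there is one, record the pair $(x,y)$ at $\lca_2(x,y)$. Then make $y$ live.

To process an internal node $u$ with left child $a$ and right child $b$, first discard the pairs recorded at $u$ that contain a leaf that is no longer live. If no pair remains, mark $u$ and concatenate the lists of $a$ and $b$. Otherwise, the left leaves of the remaining pairs form the list of $u$, and all other leaves on the two lists die, permanently.

For correctness, we show by induction that the remaining pairs are exactly the pairs $(x,y)$ of equal color with $x$ on the list of $a$ and $y$ on the list of $b$. Every remaining pair has this form, since its leaves are live and have least common ancestor $u$. Conversely, suppose that such a pair was not recorded. Then, when $y$ was processed, there was a live leaf $x'$ of the same color between $x$ and $y$. At that time $a$ was current and had $x$ on its list, so $x'$ is not below $a$. Hence $v=\lca_2(x',y)\preceq b$. The leaf $x'$ stayed on the list of the left child of $v$ until $v$ was processed, and at that moment $y$ was on the list of the right child. By induction, $y$ died at $v$, a contradiction.

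At most $n$ pairs are recorded in total, and a concatenation takes constant time. At an unmarked node we scan both lists, but at least half of the scanned leaves die. So the total time is $O(n)$.

\subsubsection*{\it Assigning the colors}

While computing the sets, save at each node its remaining pairs and one leaf from its list. In the top-down phase, represent the color of $u$ by the leaf $x$ of that color that was on the list of $u$. The root uses its saved leaf. If $u$ is an unmarked internal node, scan its pairs to find $(x,y)$, and pass $x$ to the left child and $y$ to the right child. If $u$ is marked, pass $x$ to the child $c$ with $x\preceq c$, and let the other child use its saved leaf. Every pair is scanned at most once, so this phase also takes $O(n)$ time.

\end{document}
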